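\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\normf}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\sval}{\mathfrak{s}}
\newcommand{\sstar}{\Sigma^\star}
\newcommand{\ltwo}{\ell^2}
\newcommand{\ltworat}{\ell^2_{\mathcal{R}}}
\newcommand{\lonerat}{\ell^1_{\mathcal{R}}}
\newcommand{\hn}{{\hat{n}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\epsopt}{\varepsilon^{\mathsf{opt}}_{\hn}}
\newcommand{\al}{\boldsymbol{\alpha}}
\newcommand{\be}{\boldsymbol{\beta}}
\newcommand{\ga}{\boldsymbol{\gamma}}
\newcommand{\A}{\mat{A}}
\newcommand{\mB}{\mat{B}}
\newcommand{\mC}{\mat{C}}
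\newcommand{\mD}{\mat{D}}
\newcommand{\mE}{\mat{E}}
\newcommand{\mF}{\mat{F}}
\newcommand{\mG}{\mat{G}}
\newcommand{\mH}{\mat{H}}
\newcommand{\mI}{\mat{I}}
\newcommand{\mJ}{\mat{J}}
\newcommand{\mK}{\mat{K}}
\newcommand{\mL}{\mat{L}}
\newcommand{\mM}{\mat{M}}
\newcommand{\mN}{\mat{N}}
\newcommand{\mP}{\mat{P}}
\newcommand{\mQ}{\mat{Q}}
\newcommand{\mR}{\mat{R}}
\newcommand{\mS}{\mat{S}}
\newcommand{\mT}{\mat{T}}
\newcommand{\mU}{\mat{U}}
\newcommand{\mV}{\mat{V}}
\newcommand{\mW}{\mat{W}}
\newcommand{\mX}{\mat{X}}
\newcommand{\mY}{\mat{Y}}
\newcommand{\mZ}{\mat{Z}}
\newcommand{\mGa}{\boldsymbol{\Gamma}}
\newcommand{\mDe}{\boldsymbol{\Delta}}
\newcommand{\mOm}{\boldsymbol{\Omega}}
\newcommand{\mPi}{\boldsymbol{\Pi}}
\newcommand{\vb}{\mat{b}}
\newcommand{\vc}{\mat{c}}
\newcommand{\vh}{\mat{h}}
\newcommand{\vr}{\mat{r}}
\newcommand{\vu}{\mat{u}}
\newcommand{\vv}{\mat{v}}
\newcommand{\vw}{\mat{w}}

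\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title{The Optimal Singular Value Bound for Approximate Minimization\\ of Weighted Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a square-summable function computed by a weighted finite automaton
(WFA) over $k$ letters, and let $\sval_1 \geq \sval_2 \geq \cdots$ be the
singular values of its Hankel matrix. Balle, Panangaden and Precup showed that
truncating a canonical automaton for $f$ to $\hn$ states gives an $\ltwo$ error
controlled by the discarded singular values. Their best bound on the squared
error is the full tail $\sum_{i > \hn} \sval_i^2$. We prove that some WFA with
$\hn$ states has squared error at most
\[
\sval_{\hn+1}^2 + \sval_{\hn+2}^2 + \cdots + \sval_{k\hn+1}^2 \enspace,
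\]
however large the original automaton is. This is the exact worst case for every
$k$, every $\hn$, and every profile of discarded singular values. For $k = 1$ it
is the bound that follows from the Adamyan--Arov--Krein theorem. For $k \geq 2$
we reach it, up to an additive $\varepsilon$, with
$O(\log(\hn\sval_1^2/\varepsilon))$ steps of an explicit matrix iteration. We
also show that plain truncation can violate the optimal bound, but only by a
factor of at most $k/(k-1)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Approximate minimization asks for a weighted finite automaton (WFA) with a
prescribed number $\hn$ of states whose function $\hat f$ is close to the
function $f$ of a given WFA with $n > \hn$ states. This paper determines what
the discarded Hankel singular values $\sval_{\hn+1}, \ldots, \sval_n$ of $f$
guarantee about the error $\norm{f - \hat f}_2$. Writing $k$ for the size of the
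alphabet, the contributions are:
\begin{itemize}
\item The bound $\norm{f - \hat f}_2^2 \leq \sval_{\hn+1}^2 + \cdots +
\sval_{k\hn+1}^2$, with an algorithm that approaches it at a geometric rate
depending only on $k$ when $k \geq 2$ (Theorem~\ref{thm:main}).
\item A matching lower bound for all $k$, all $\hn$, and all profiles of
discarded singular values (Theorem~\ref{thm:lower}).
\item An analysis of the existing truncation algorithm that also removes the
dependence on $n$ (Theorem~\ref{thm:trunc}).
\end{itemize}

Our starting point is the work of Balle, Panangaden and Precup \cite{bpp15}.
They introduced a canonical form, the singular value automaton (SVA), and
proposed to keep its first $\hn$ states. For absolutely summable $f$, under a
spectral assumption, their main theorem reads
\[
\norm{f - \hat f}_2^2 \leq C_f \sqrt{\sval_{\hn+1} + \cdots + \sval_n} \enspace,
\]
with a constant $C_f$ depending on $f$. They left open how tight this is. In the
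journal version \cite{bpp19} they treated all square-summable rational functions
and improved the estimate to
\begin{equation}\label{eq:tail}
\norm{f - \hat f}_2^2 \leq \sval_{\hn+1}^2 + \cdots + \sval_n^2 \enspace.
\end{equation}
As far as we know, \eqref{eq:tail} is the best published bound of this kind for
$k \geq 2$, for any method of approximation.

Much more is known for one letter. The theorem of Adamyan, Arov and Krein (AAK)
\cite{aak} provides a Hankel matrix of rank at most $\hn$ at spectral distance
$\sval_{\hn+1}$ from that of $f$, and hence
\begin{equation}\label{eq:aak}
\norm{f - \hat f}_2^2 \leq \sval_{\hn+1}^2 \qquad (k = 1) \enspace.
\end{equation}
This was made into an algorithm for WFA in \cite{blppr21,lbpr24}. An extension
to larger alphabets, based on Popescu's noncommutative theory \cite{popescu},
was proposed in \cite{lpr22}, where the construction of an approximating
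automaton is left open.

Our bound contains \eqref{eq:aak} as the case $k = 1$. It agrees with
\eqref{eq:tail} when $n \leq k\hn+1$ and is strictly smaller for every larger
$n$. For fixed $k$ and $\hn$ the ratio between the two is unbounded. The gain is
greatest when a large automaton with slowly decaying singular values is reduced
to a small one.

The proof is finite-dimensional and does not use the AAK theorem, but it borrows
three ideas. Certifying a reduced model by a block Lyapunov inequality is
standard in control theory; see for instance \cite{bdg96}. Describing the
maximal positive subspaces of an indefinite form by contractions, and looking
for a fixed point among them, underlies the approach of Treil and Volberg to AAK
theory \cite{tv94} and its extension in \cite{popescu}. Finally, a holomorphic
map of a bounded domain strictly into itself has convergent iterates. This
principle is due to Earle and Hamilton \cite{eh70}, and was applied to matrix
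equations resembling ours by Helton, Rashidi Far and Speicher \cite{hrs07}. The
new step is the choice of a fixed point equation whose solution has a residual
with few, small eigenvalues of one sign. A trace identity then turns this into
the sharp bound.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:extract} reduces
approximate minimization to finding a low-rank matrix with a small residual.
Section~\ref{sec:approxmin} gives the algorithm and the main theorem, with the
analysis of the iteration postponed to Appendix~\ref{sec:proof}.
Section~\ref{sec:discuss} treats optimality, truncation and the hypotheses on
$f$, and Section~\ref{sec:conclusion} lists some remaining questions.

\section{Background}\label{sec:background}

\subsection{Notation for Matrices}

Vectors are columns. We write $\norm{\cdot}$ for the Euclidean norm and the
operator norm it induces, $\normf{\cdot}$ for the Frobenius norm, and
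$\mM^\dagger$ for the pseudo-inverse of $\mM$. For symmetric matrices,
$\mM \preceq \mM'$ means that $\mM' - \mM$ is positive semidefinite. We put
$x_+ = \max\{x,0\}$, and we split a symmetric matrix as $\mM = \mM_+ - \mM_-$,
with $\mM_\pm \succeq 0$, according to the signs of its eigenvalues.

If $\mM \preceq \mM'$, then the $i$th largest eigenvalue of $\mM$ is at most
that of $\mM'$ \cite{bhatia}. In particular $\Tr \mM_+ \leq \Tr \mM'_+$, and
$\mM$ has at most $\rank(\mM')$ positive eigenvalues.

\subsection{Weighted Automata and Hankel Matrices}

Let $\Sigma$ be an alphabet with $k \geq 1$ letters, and let $\lambda$ be the
empty string. A WFA with $n$ states is a tuple
$A = \langle \al, \be, \{\A_\sigma\}_{\sigma \in \Sigma} \rangle$ with
$\al, \be \in \R^n$ and $\A_\sigma \in \R^{n \times n}$. It realizes the
function $f_A(x) = \al^\top \A_x \be$ on $\sstar$, where
$\A_{x_1 \cdots x_t} = \A_{x_1} \cdots \A_{x_t}$. Such functions are called
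rational, and $\ell^p_{\mathcal R}$ is the set of rational $f$ with
$\norm{f}_p^p = \sum_x |f(x)|^p < \infty$. The indicator function of a string
$x$ is $1_x$.

The Hankel matrix of $f$ is $\mH_f(x,y) = f(xy)$. Its rank, written $\rank(f)$,
is the least number of states of a WFA realizing $f$ \cite{br11}. A WFA with
that many states is minimal. The forward and backward matrices of $A$ have rows
$\al^\top \A_x$ and $(\A_x \be)^\top$ respectively, indexed by $x \in \sstar$.

Let $f \in \ltworat$ have rank $n$. Since $\mH_f$ has finite rank and
square-summable rows and columns, it is a bounded operator on $\ltwo$. It has a
singular value decomposition $\mH_f = \mU \mD \mV^\top$, where
$\mU^\top \mU = \mV^\top \mV = \mI$ and $\mD = \diag(\sval_1, \ldots, \sval_n)$
with $\sval_1 \geq \cdots \geq \sval_n > 0$. We set $\sval_i = 0$ for $i > n$.
There is a minimal WFA for $f$ with forward matrix $\mU \mD^{1/2}$ and backward
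matrix $\mV \mD^{1/2}$. It is called an SVA, and it can be computed in
polynomial time from any minimal WFA for $f$ \cite{bpp15,bpp19}.

The two quantities we compare are
\[
\epsopt(f) = \inf_{\rank(g) \leq \hn} \norm{f - g}_2
\qquad \text{and} \qquad
w_\hn(f) = \sum_{i = \hn+1}^{k\hn+1} \sval_i^2 \enspace.
\]
The map $\epsopt$ is $1$-Lipschitz on $\ltwo$, and the infimum is attained.
Indeed, a minimizing sequence is bounded in $\ltwo$, so a subsequence converges
pointwise. The Hankel minors of order $\hn+1$ vanish in the limit, and Fatou's
lemma shows that the limit is a minimizer.

\section{From Low-rank Matrices to Small Automata}\label{sec:extract}

In this section we show that an approximate solution of rank $\hn$ to one linear
matrix equation yields an approximating WFA with $\hn$ states. Fix
$f \in \ltworat$ of rank $n$, and $0 < \hn < n$.

\subsection{A Rescaling of the Canonical Form}

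Conjugating an SVA by the diagonal matrix $\mD^{1/2}$ gives a minimal WFA
$A = \langle \al, \be, \{\A_\sigma\} \rangle$ for $f$ with forward matrix
$\mP = \mU \mD$ and backward matrix $\mV$. We call it the \emph{rescaled SVA},
and from now on $A$ denotes this automaton. For $n \times n$ matrices define
\[
\cL(\mM) = \sum_{\sigma \in \Sigma} \A_\sigma^\top \mM \A_\sigma \enspace.
\]
This linear map preserves the order $\preceq$.

\begin{lemma}\label{lem:basic}
The map $\cL$ has spectral radius less than $1$, and
\begin{align}
\mI &= \be \be^\top + \textstyle\sum_\sigma \A_\sigma \A_\sigma^\top \enspace,
\label{eq:back} \\
\mD^2 &= \al \al^\top + \cL(\mD^2) \enspace. \label{eq:forw}
\end{align}
Moreover $\norm{\be} \leq 1$, $\cL(\mI) \preceq k \mI$, and every $\mM$
satisfies
\begin{equation}\label{eq:trace}
\Tr \mM - \Tr \cL(\mM) = \be^\top \mM \be \enspace.
\end{equation}
\end{lemma}
\begin{proof}
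We have $\mI = \mV^\top \mV = \sum_x \A_x \be \be^\top \A_x^\top$ and
$\mD^2 = \mP^\top \mP = \sum_x \A_x^\top \al \al^\top \A_x$. Grouping the
nonempty strings by their first letter in the first sum, and by their last
letter in the second, gives \eqref{eq:back} and \eqref{eq:forw}. Equation
\eqref{eq:back} implies \eqref{eq:trace}. It also implies $\norm{\be} \leq 1$
and $\norm{\A_\sigma} \leq 1$, whence $\cL(\mI) \preceq k\mI$. Finally,
$\normf{\A_x}^2 = \sum_y \norm{\A_x \A_y \be}^2$, so
\[
\norm{\cL^t(\mM)} \leq \norm{\mM} \sum_{|x| = t} \normf{\A_x}^2
= \norm{\mM} \sum_{|z| \geq t} \norm{\A_z \be}^2 \longrightarrow 0
\qquad (t \to \infty) \enspace. \qedhere
\]
\end{proof}

Equations \eqref{eq:back} and \eqref{eq:forw} are the usual Gramian equations
\cite{bpp19}. The size of the alphabet will enter our error analysis only
through the inequality $\cL(\mI) \preceq k\mI$.

\subsection{Extracting an Automaton}

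We replace $\mD^2$ in \eqref{eq:forw} by a positive semidefinite matrix of rank
at most $\hn$ and look at the residual.

\begin{definition}\label{def:extract}
Given $\mL \in \R^{\hn \times n}$, let
\[
\mR = \mL^\top \mL \enspace, \qquad
\mS = \al \al^\top + \cL(\mR) - \mR \enspace, \qquad
\mQ = (\mR + \mS_+)^\dagger \mL^\top \enspace.
\]
The automaton extracted from $\mL$ is the WFA with $\hn$ states
$A[\mL] = \langle \mQ^\top \al, \mL \be, \{\mL \A_\sigma \mQ\} \rangle$.
\end{definition}

\begin{lemma}\label{lem:extract}
The function $\hat f$ realized by $A[\mL]$ satisfies
$\norm{f - \hat f}_2^2 \leq \Tr \mS_+$.
\end{lemma}
\begin{proof}
Let $\mT = \mR + \mS_+$, so that $\al\al^\top + \cL(\mR) = \mT - \mS_-$. Since
$\mT \succeq \mL^\top \mL$, the range of $\mT$ contains that of $\mL^\top$, and
therefore $\mT \mQ = \mL^\top$. The symmetric matrix
$\mJ = \mQ^\top \mT \mQ = \mL \mQ$ satisfies
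$\mJ \succeq \mQ^\top \mL^\top \mL \mQ = \mJ^2$. Hence $\mJ \preceq \mI$.

By Lemma~\ref{lem:basic}, the series $\mW = \sum_{t \geq 0} \cL^t(\mS_+)$
converges. We have $\mW \succeq 0$ and $\mW - \cL(\mW) = \mS_+$, so
$\be^\top \mW \be = \Tr \mS_+$ by \eqref{eq:trace}. Put
\[
\mG = \begin{bmatrix} \mR + \mW & \mL^\top \\ \mL & \mI \end{bmatrix} , \qquad
\ga = \begin{bmatrix} \al \\ \mQ^\top \al \end{bmatrix} , \qquad
\mB_\sigma = \begin{bmatrix} \A_\sigma & 0 \\ 0 & \mL \A_\sigma \mQ \end{bmatrix} ,
\qquad
\vv = \begin{bmatrix} \be \\ -\mL \be \end{bmatrix} .
\]
Then $f(x) - \hat f(x) = \ga^\top \mB_x \vv$, and
$\mG = [\mL \;\; \mI]^\top [\mL \;\; \mI] + \diag(\mW, 0) \succeq 0$.
Multiplying out the blocks gives
\begin{align*}
\mG - \ga \ga^\top - \sum_\sigma \mB_\sigma^\top \mG \mB_\sigma
&= \begin{bmatrix}
\mS_- & \mL^\top - (\mT - \mS_-) \mQ \\
\mL - \mQ^\top (\mT - \mS_-) & \mI - \mQ^\top (\mT - \mS_-) \mQ
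\end{bmatrix} \\
&= [\mI \;\; \mQ]^\top \, \mS_- \, [\mI \;\; \mQ] + \diag(0, \mI - \mJ)
\;\succeq\; 0 \enspace.
\end{align*}
Iterating this inequality and using $\mG \succeq 0$, we get
$\mG \succeq \sum_{|x| < t} \mB_x^\top \ga \ga^\top \mB_x$ for all $t$. Thus
\[
\norm{f - \hat f}_2^2 \leq \vv^\top \mG \vv = \be^\top \mW \be = \Tr \mS_+
\enspace. \qedhere
\]
\end{proof}

\section{Approximate Minimization of WFA}\label{sec:approxmin}

It remains to choose $\mL$. The construction has a real parameter $q$ with
$q \geq k$ and $q > 1$. For $k \geq 2$ we take $q = k$; other values are needed
only to cover $k = 1$.

We split the singular values at the threshold $\tau = \sval_{k\hn+1}^2$. Define
\begin{equation}\label{eq:XY}
\begin{aligned}
\mX &= \Bigl[\, \diag\Bigl(\sqrt{\sval_i^2 - \tau}\Bigr)_{i \leq \hn} \quad 0 \,\Bigr]
&&\in \R^{\hn \times n} \enspace, \\
\mY &= \Bigl[\, 0 \quad \diag\Bigl(\sqrt{(\tau - \sval_i^2)_+}\Bigr)_{\hn < i \leq n} \,\Bigr]
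&&\in \R^{(n - \hn) \times n} \enspace, \\
\mDe &= \diag\bigl(0, \ldots, 0, (\sval_{\hn+1}^2 - \tau)_+, \ldots,
(\sval_n^2 - \tau)_+\bigr) &&\in \R^{n \times n} \enspace.
\end{aligned}
\end{equation}
The sum $w_\hn(f)$ has $(k-1)\hn + 1$ terms, so these matrices satisfy
\begin{equation}\label{eq:split}
\mD^2 = \tau \mI + \mDe + \mX^\top \mX - \mY^\top \mY \enspace, \qquad
w_\hn(f) = \bigl((k-1)\hn + 1\bigr) \tau + \Tr \mDe \enspace.
\end{equation}
We also set
\begin{equation}\label{eq:Gamma}
\mC = \mDe + \tau \bigl(q \mI - \cL(\mI)\bigr) \succeq 0 \enspace, \qquad
\mGa = \mX^\top \mX + \cL(\mY^\top \mY) + \mC \enspace.
\end{equation}
Algorithm~\ref{alg:main} iterates the following map on matrices of size
$(n - \hn) \times \hn$:
\[
\Phi(\mF) = \mY \bigl(\mGa - \cL(\mY^\top \mF \mX)\bigr)^{-1} \mX^\top \enspace.
\]

\begin{algorithm}
\DontPrintSemicolon
\caption{\FuncSty{FixedPointReduction}}\label{alg:main}
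\KwIn{A minimal WFA with $n$ states for $f \in \ltworat$, a target $0 < \hn < n$,
the parameter $q$, a number of steps $t \geq 0$}
\KwOut{A WFA with $\hn$ states}
Compute the rescaled SVA $A$ and the singular values of $f$\;
Form $\mX$, $\mY$ and $\mGa$ from \eqref{eq:XY} and \eqref{eq:Gamma}\;
Let $\mF_0 = 0$, and $\mF_{j+1} = \Phi(\mF_j)$ for $0 \leq j < t$\;
Let $\mL = (\mI - \mF_t^\top \mF_t)^{-1/2} (\mX - \mF_t^\top \mY)$\;
\KwRet{$A[\mL]$} \tcc*{Definition~\ref{def:extract}}
\end{algorithm}

\begin{theorem}\label{thm:main}
Let $|\Sigma| = k \geq 1$, let $f \in \ltworat$ have rank $n$, and let
$0 < \hn < n$.
\begin{enumerate}
\item There is a WFA with $\hn$ states whose function $\hat f$ satisfies
\begin{equation}\label{eq:main}
\norm{f - \hat f}_2^2 \leq
\sval_{\hn+1}^2 + \sval_{\hn+2}^2 + \cdots + \sval_{k\hn+1}^2 \enspace.
\end{equation}
\item If $k \geq 2$, then Algorithm~\ref{alg:main} with $q = k$ and $t$ steps is
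well defined, and the function $\hat f$ of its output satisfies
\[
\norm{f - \hat f}_2^2 \leq \sval_{\hn+1}^2 + \cdots + \sval_{k\hn+1}^2
+ 96 \, \hn \, \sval_1^2 \, k^{-(t+1)/2} \enspace.
\]
\end{enumerate}
\end{theorem}

In particular $\epsopt(f) \leq \sqrt{(k-1)\hn + 1} \, \sval_{\hn+1}$, so the
first discarded singular value alone controls the error.

For the running time we count arithmetic operations and, as in \cite{bpp15},
charge $O(n^3)$ for a spectral decomposition. The SVA costs $O(n^6 + kn^4)$ (see
Section~\ref{sec:assump}). Each evaluation of $\Phi$ costs $O(kn^3)$, and so do
the remaining lines. For $k \geq 2$ and $0 < \varepsilon < 1$, the squared error
is at most $(1 + \varepsilon) w_\hn(f)$ after
$O(\log(2\hn \sval_1 / (\varepsilon \sval_{\hn+1})))$ steps. No gap between
singular values is required.

The proof uses a family of ways to write $\mX^\top \mX - \mY^\top \mY$ as a
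difference of positive semidefinite matrices. For real $\mF$ with
$\norm{\mF} < 1$ let
\begin{align*}
\mR(\mF) &= (\mX - \mF^\top \mY)^\top (\mI - \mF^\top \mF)^{-1} (\mX - \mF^\top \mY)
\enspace, \\
\mN(\mF) &= (\mY - \mF \mX)^\top (\mI - \mF \mF^\top)^{-1} (\mY - \mF \mX)
\enspace.
\end{align*}
Both are positive semidefinite, and $\mR(\mF)$ has rank at most $\hn$. Expanding
the products and using
$(\mI - \mF\mF^\top)^{-1} \mF = \mF (\mI - \mF^\top \mF)^{-1}$, the mixed terms
cancel and we obtain
\begin{equation}\label{eq:RN}
\mR(\mF) - \mN(\mF) = \mX^\top \mX - \mY^\top \mY \enspace.
\end{equation}
The next lemma contains what we need about the iteration. It is proved in
Appendix~\ref{sec:proof}.

\begin{lemma}\label{lem:key}
The iterates $\mF_t$ are well defined and satisfy $\norm{\mF_t} \leq q^{-1/2}$.
Moreover
\[
\mN(\mF_t) \preceq \mC + \cL(\mN(\mF_t)) + \eta_t \mI \enspace,
\qquad \text{where} \quad
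\eta_t = 24 \Bigl(\frac{q}{q-1}\Bigr)^2 \sval_1^2 \, q^{-(t+1)/2} \enspace.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run the algorithm with any admissible $q$. Write
$\mR = \mR(\mF_t) = \mL^\top \mL$ and $\mN = \mN(\mF_t)$, let $\mS$ be the
residual of Definition~\ref{def:extract}, and put
\[
\mE = -\mS - \cL(\mDe) = \mR - \al\al^\top - \cL(\mR) - \cL(\mDe) \enspace.
\]
Since $\mS \preceq -\mE$, Lemma~\ref{lem:extract} gives
\begin{equation}\label{eq:twoterms}
\norm{f - \hat f}_2^2 \leq \Tr \mS_+ \leq \Tr \mE_- = \Tr \mE_+ - \Tr \mE
\enspace.
\end{equation}
To bound these two terms, let $\mOm = \mD^2 - \mDe - \mR$. By \eqref{eq:split}
and \eqref{eq:RN} we have $\mOm = \tau \mI - \mN \preceq \tau \mI$, and by
\eqref{eq:forw} we have
\[
\mE = \cL(\mOm) - \mOm - \mDe \enspace.
\]
The trace identity \eqref{eq:trace} and $\norm{\be} \leq 1$ now yield
\begin{equation}\label{eq:first}
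-\Tr \mE = \be^\top \mOm \be + \Tr \mDe \leq \tau + \Tr \mDe \enspace.
\end{equation}
Next, substitute $\mOm = \tau \mI - \mN$ and use the definition of $\mC$.
Lemma~\ref{lem:key} shows that
\[
\mE = (q-1) \tau \mI + \mN - \cL(\mN) - \mC
\preceq \bigl((q-1)\tau + \eta_t\bigr) \mI \enspace.
\]
We also have $\mE \preceq \mR$ by definition, so $\mE$ has at most $\hn$
positive eigenvalues. Therefore
\begin{equation}\label{eq:second}
\Tr \mE_+ \leq \hn \bigl((q-1)\tau + \eta_t\bigr) \enspace.
\end{equation}
Inserting \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:twoterms}, and
recalling \eqref{eq:split}, we find
\[
\norm{f - \hat f}_2^2 \leq w_\hn(f) + (q - k) \hn \tau + \hn \eta_t \enspace.
\]
For $q = k \geq 2$ we have $q/(q-1) \leq 2$, which proves the second claim. For
any $k \geq 1$, letting $t \to \infty$ and then $q \downarrow k$ gives
$\epsopt(f)^2 \leq w_\hn(f)$. The first claim follows because the infimum
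defining $\epsopt(f)$ is attained.
\end{proof}

\section{Technical Discussions}\label{sec:discuss}

We first show that \eqref{eq:main} cannot be improved. We then compare it with
what truncation achieves, and finally examine the hypotheses on $f$.

\subsection{Optimality of the Bound}

The bound is tight for every prescribed sequence of discarded singular values,
even for the absolutely summable functions considered in \cite{bpp15}.

\begin{theorem}\label{thm:lower}
Let $k, \hn \geq 1$ and $m = (k-1)\hn + 1$. Let $c_1 \geq \cdots \geq c_l > 0$,
and put $c_i = 0$ for $i > l$. For every $\delta > 0$ there is a nonnegative
$f \in \lonerat$ over $k$ letters, of rank bounded independently of $\delta$,
such that
\[
|\sval_{\hn+i} - c_i| \leq \delta \quad \text{for all } i \geq 1 \enspace,
\qquad
\epsopt(f) \geq \sqrt{c_1^2 + \cdots + c_m^2} - \delta \enspace.
\]
\end{theorem}
\begin{proof}
Fix a letter $a$ and let $\cK = \{\lambda, a, \ldots, a^{\hn-1}\}$. Consider the
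strings outside $\cK$ all of whose proper prefixes lie in $\cK$. These are
$a^\hn$ and the strings $a^j b$ with $0 \leq j < \hn$ and $b \in \Sigma
\setminus \{a\}$, so there are exactly $m$ of them. Call them
$y_1, \ldots, y_m$, and let $\bar y_i$ be the reversal of $y_i$. For large $\mu$
define
\[
f_\mu = \mu \, 1_{a^{\hn-1}} + e \enspace, \qquad
e = \sum_{i=1}^m c_i \, 1_{y_i \bar y_i} \enspace.
\]
The Hankel matrix of $1_{a^{\hn-1}}$ is a permutation matrix on
$\cK \times \cK$ and is zero elsewhere. All $O(\cdot)$ terms below refer to
$\mu \to \infty$.

\emph{Singular values.} The matrix $\mH_{f_\mu}$ is supported on a fixed finite
set of entries. Split it into blocks $\mH_{ij}$, with index $1$ for $\cK$ and
index $2$ for its complement. Then $\norm{\mH_{11}^{-1}} = O(1/\mu)$, and the
other blocks do not depend on $\mu$. If $x x' = y_i \bar y_i$ with
$x, x' \notin \cK$, then $|x|, |x'| \geq |y_i|$, which forces $x = y_i$ and
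$x' = \bar y_i$. Up to permutations, $\mH_{22}$ is therefore
$\diag(c_1, \ldots, c_m)$ padded with zeros. Block elimination gives
\[
\mH_{f_\mu} = \bigl(\mI + O(1/\mu)\bigr)
\diag\bigl(\mH_{11}, \, \mH_{22} - \mH_{21} \mH_{11}^{-1} \mH_{12}\bigr)
\bigl(\mI + O(1/\mu)\bigr) \enspace.
\]
The outer factors change each singular value by a factor $1 + O(1/\mu)$. So the
first $\hn$ singular values of $f_\mu$ tend to infinity, and the others tend to
$c_1, \ldots, c_m, 0, 0, \ldots$

\emph{Error.} Let $g$ be a best approximation to $f_\mu$ of rank at most $\hn$.
As $1_{a^{\hn-1}}$ has rank $\hn$, we have $\norm{f_\mu - g}_2 \leq \norm{e}_2$,
so all values of $g - \mu 1_{a^{\hn-1}}$ are $O(1)$. The submatrix of $\mH_g$
with rows $\cK \cup \{y_i\}$ and columns $\cK \cup \{\bar y_i\}$ is singular.
Its $\cK \times \cK$ block has an inverse of norm $O(1/\mu)$, and its other
entries are $O(1)$. The Schur complement of that block must vanish, so
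$g(y_i \bar y_i) = O(1/\mu)$. The strings $y_i \bar y_i$ are distinct, and hence
\[
\epsopt(f_\mu)^2 \geq \sum_{i=1}^m \bigl(c_i - g(y_i \bar y_i)\bigr)^2
\geq c_1^2 + \cdots + c_m^2 - O(1/\mu) \enspace.
\]
This proves the theorem when $l \leq m$.

\emph{The remaining singular values.} For $0 < r < 1$ let
$h_r(a^t) = (1 - r^2) r^t$, and let $h_r$ vanish on all other strings. Then
$h_r \in \lonerat$ and $\norm{h_r}_2^2 = 1 - r^2$. Also
$\mH_{h_r} = \vu_r \vu_r^\top$, where the unit vectors given by
$\vu_r(a^t) = \sqrt{1 - r^2} \, r^t$ tend weakly to zero as $r \to 1$.

Fix $f \in \lonerat$ and $c > 0$. Let $\vu'_r$ and $\vu''_r$ be the components
of $\vu_r$ orthogonal to the column space and to the row space of $\mH_f$. These
spaces are finite-dimensional, so both components differ from $\vu_r$ by $o(1)$
in norm. The singular values of $\mH_f + c \, \vu'_r (\vu''_r)^\top$ are those
of $\mH_f$ together with $c \norm{\vu'_r} \norm{\vu''_r}$. Thus, as $r \to 1$,
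the singular values of $f + c h_r$ converge to those of $f$ with $c$ adjoined,
while $\epsopt(f + c h_r) \to \epsopt(f)$. Starting from $f_\mu$ with $\mu$
large, we apply this step with $c = c_{m+1}, \ldots, c_l$ in turn. Each step
preserves nonnegativity and raises the rank by at most one.
\end{proof}

Consequently, any upper bound on $\epsopt(f)^2$ that depends only on $k$, $\hn$
and, continuously, on the discarded singular values is at least $w_\hn(f)$. Both
sides of \eqref{eq:main} are homogeneous in $f$, so normalizing the examples
shows that its constant is also sharp for probability distributions on $\sstar$.

\subsection{The Error of SVA Truncation}

The algorithm of \cite{bpp15} deletes the last $n - \hn$ states of the SVA. Its
error also depends only on an initial part of the tail. The proof is a
Pythagorean argument, of the kind used for tensor train truncation
\cite{oseledets}, followed by a rank count.

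\begin{theorem}\label{thm:trunc}
Let $f \in \ltworat$ have rank $n$ and let $0 < \hn < n$. The function $\hat f$
obtained by truncating an SVA for $f$ to $\hn$ states satisfies
\[
\norm{f - \hat f}_2^2 \leq \sum_{i = \hn+1}^{(k+1)\hn+1} \sval_i^2
\leq \frac{k\hn + 1}{(k-1)\hn + 1} \, w_\hn(f) \enspace.
\]
For $k \geq 2$ the last factor is less than $k/(k-1)$.
\end{theorem}
\begin{proof}
Let $\mPi = \diag(\mI_\hn, 0)$. Diagonal conjugation commutes with truncation,
so in terms of the rescaled SVA we have
$\hat f(x_1 \cdots x_t) = \al^\top \mPi \A_{x_1} \mPi \cdots \A_{x_t} \mPi \be$.
Define $\mZ \in \R^{\sstar \times n}$ by
\[
\mZ(\lambda, :) = \al^\top \enspace, \qquad
\mZ(x\sigma, :) = \mZ(x, :) \mPi \A_\sigma \enspace.
\]
The matrices $\mT_t = \sum_{|x| < t} \mZ(x,:)^\top \mZ(x,:)$ obey $\mT_0 = 0$
and $\mT_{t+1} = \al\al^\top + \cL(\mPi \mT_t \mPi)$. Since
$\mPi \mD^2 \mPi \preceq \mD^2$, induction and \eqref{eq:forw} give
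$\mT_t \preceq \mD^2$. Hence $\normf{\mZ} < \infty$.

We have $(\mP - \mZ\mPi) \be = f - \hat f$ and
$(\mP - \mZ\mPi)(x,:) \A_\sigma = (\mP - \mZ)(x\sigma,:)$. The row of
$\mP - \mZ$ indexed by $\lambda$ is zero. Applying \eqref{eq:back} to each row
of $\mP - \mZ\mPi$ and summing, we get
\[
\normf{\mP - \mZ\mPi}^2 = \norm{f - \hat f}_2^2 + \normf{\mP - \mZ}^2 \enspace.
\]
The two matrices have the same first $\hn$ columns. If $\mP_2$ and $\mZ_2$
consist of the last $n - \hn$ columns of $\mP$ and $\mZ$, it follows that
\[
\norm{f - \hat f}_2^2 = \normf{\mP_2}^2 - \normf{\mP_2 - \mZ_2}^2 \enspace.
\]
Every row of $\mZ$ lies in the span of $\al^\top$ and the first $\hn$ rows of
the $k$ matrices $\A_\sigma$. Thus $\rank(\mZ_2) \leq k\hn + 1$. The singular
values of $\mP_2$ are $\sval_{\hn+1}, \ldots, \sval_n$, so the Eckart--Young
theorem gives $\normf{\mP_2 - \mZ_2}^2 \geq \sum_{i > (k+1)\hn+1} \sval_i^2$.
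This proves the first inequality. The second compares the averages of the first
$k\hn + 1$ and the first $(k-1)\hn + 1$ terms of a nonincreasing sequence.
\end{proof}

Truncation does not always satisfy \eqref{eq:main}, so a different algorithm was
needed for Theorem~\ref{thm:main}. Take $k \geq 2$, $\hn = 1$ and
$f = (k-1) 1_\lambda + \sum_\sigma 1_{\sigma\sigma}$. Here $\mH_f$ is symmetric,
and its nonzero eigenvalues are $k$, $-1$, and $1$ with multiplicity $k$. So
$w_1(f) = k$. The leading singular vector is
$v = (k 1_\lambda + \sum_\sigma 1_{\sigma\sigma}) / \sqrt{k^2 + k}$, and
$\A_\sigma(1,1) = \sum_x v(\sigma x) v(x) = 0$. Truncation therefore returns
$\hat f = k v(\lambda)^2 1_\lambda = \frac{k^2}{k+1} 1_\lambda$, whose squared
error is $k + (k+1)^{-2} > w_1(f)$.

\subsection{Assumptions on the Function}\label{sec:assump}

The main theorem of \cite{bpp15}, and the $O(n^6 + kn^4)$ computation of the SVA
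given there, assume that $\sum_\sigma \A_\sigma \otimes \A_\sigma$ has spectral
radius less than $1$. This holds for every minimal WFA of every
$f \in \ltworat$, as shown by Jury, Martin and Shamovich \cite{jms21}. It can
also be read off Lemma~\ref{lem:basic}: the matrix in question is the transpose
of the matrix of $\cL$, and all minimal WFA for $f$ are conjugate \cite{br11}.

Because \eqref{eq:main} does not involve $n$, rationality can be dropped as
well. For bounded $\mH_f$, define $\sval_i$ as the distance in operator norm
from $\mH_f$ to the operators of rank less than $i$.

\begin{corollary}
If $f : \sstar \to \R$ has a bounded Hankel operator, then for every
$\hn \geq 1$ some WFA with $\hn$ states satisfies \eqref{eq:main}.
\end{corollary}
\begin{proof}
As a column of $\mH_f$, the function $f$ lies in $\ltwo$. For $0 < r < 1$ let
$f_r(x) = r^{|x|} f(x)$. The matrix $\mH_{f_r}$ is $\mH_f$ multiplied on both
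sides by a diagonal contraction, so $w_\hn(f_r) \leq w_\hn(f)$. Let $f_{r,l}$
agree with $f_r$ on strings of length at most $l$ and vanish elsewhere. It is
rational, so $\epsopt(f_{r,l})^2 \leq w_\hn(f_{r,l})$, by
Theorem~\ref{thm:main} if its rank exceeds $\hn$ and trivially otherwise.
Moreover
\[
\normf{\mH_{f_r} - \mH_{f_{r,l}}}^2
= \sum_{|x| > l} (|x| + 1) r^{2|x|} f(x)^2 \longrightarrow 0
\qquad (l \to \infty) \enspace.
\]
Both $\epsopt$ and $w_\hn$ pass to this limit, so
$\epsopt(f_r)^2 \leq w_\hn(f)$. Finally $f_r \to f$ in $\ltwo$ as $r \to 1$.
\end{proof}

In this generality the tail $\sum_{i > \hn} \sval_i^2$ may diverge, while
$w_\hn(f)$ is always finite.

\section{Conclusions and Future Work}\label{sec:conclusion}

Given the discarded Hankel singular values, the worst-case squared $\ltwo$ error
of reducing a WFA over $k$ letters to $\hn$ states is the sum of the squares of
the first $(k-1)\hn + 1$ of them. For $k \geq 2$, a short iteration on the SVA
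reaches this value to any accuracy, and truncation is within a factor $k/(k-1)$
of it.

These are worst-case statements: we do not claim that Algorithm~\ref{alg:main}
finds a best approximation to each $f$. The examples in Theorem~\ref{thm:lower}
have very large retained singular values, and it would be interesting to find
the worst case when $\sval_1, \ldots, \sval_\hn$ are prescribed too. We have
also not determined the exact worst case of truncation. A further question is
what replaces the count $(k-1)\hn + 1$ for weighted tree automata.

\appendix

\section{Proof of Lemma~\ref{lem:key}}\label{sec:proof}

We start with an inequality for solutions of linear systems with matrix $\mGa$.
It will give both the convergence of the iteration and the inequality for $\mN$.
The convergence argument needs complex vectors and matrices, to which we extend
$\cL$ linearly.

\begin{lemma}\label{lem:energy}
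The matrix $\mGa$ is positive definite. If complex vectors $\vh$, $\vb_0$,
$\vb_\sigma$ and $\vc$ satisfy
\[
\mGa \vh = \mX^\top \vb_0 + \sum_\sigma \A_\sigma^\top \mY^\top \vb_\sigma
+ \mC^{1/2} \vc \enspace,
\]
then
\[
q \norm{\mY \vh}^2 + \sum_\sigma \norm{\mX \A_\sigma \vh}^2
\leq \norm{\vb_0}^2 + \sum_\sigma \norm{\vb_\sigma}^2 + \norm{\vc}^2 \enspace.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:Gamma}, \eqref{eq:split} and \eqref{eq:forw},
\begin{align}
\mGa - q \mY^\top \mY - \cL(\mX^\top \mX)
&= \mD^2 - \cL(\mD^2 - \mDe) + (q-1)(\tau \mI - \mY^\top \mY) \notag \\
&= \al\al^\top + \cL(\mDe) + (q-1)(\tau \mI - \mY^\top \mY) \succeq 0 \enspace,
\label{eq:slack}
\end{align}
where we used $\mY^\top \mY \preceq \tau \mI$. The same identity shows that
$\mGa \succeq (q-1) \tau \mI$, so $\mGa$ is positive definite if $\tau > 0$. If
$\tau = 0$, then $\mY = 0$ and $\mGa = \mD^2$.

Let $\mK$ be obtained by stacking $\mX$, the matrices $\mY \A_\sigma$, and
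$\mC^{1/2}$. Let $\vb$ be obtained by stacking $\vb_0$, the $\vb_\sigma$, and
$\vc$. Then $\mGa = \mK^\top \mK$, and the hypothesis reads
$\mK^\top (\mK \vh - \vb) = 0$. As $\mK$ is real, $\mK \vh$ is the orthogonal
projection of $\vb$ onto the range of $\mK$. Hence
$\vh^* \mGa \vh = \norm{\mK \vh}^2 \leq \norm{\vb}^2$, and \eqref{eq:slack}
finishes the proof.
\end{proof}

\begin{lemma}\label{lem:converge}
The map $\Phi$ is defined and holomorphic on the complex ball $\norm{\mF} < 1$,
where it satisfies $\norm{\Phi(\mF)} \leq q^{-1/2}$. For all $t \geq 0$ we have
$\norm{\mF_{t+1} - \mF_t} \leq 2 q^{-(t+1)/2}$.
\end{lemma}
\begin{proof}
Let $\norm{\mF} < 1$, and suppose that
\begin{equation}\label{eq:system}
\bigl(\mGa - \cL(\mY^\top \mF \mX)\bigr) \vh = \mX^\top \vu \enspace.
\end{equation}
Lemma~\ref{lem:energy} with $\vb_0 = \vu$, $\vb_\sigma = \mF \mX \A_\sigma \vh$
and $\vc = 0$ gives
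\[
q \norm{\mY \vh}^2 + (1 - \norm{\mF}^2) \sum_\sigma \norm{\mX \A_\sigma \vh}^2
\leq \norm{\vu}^2 \enspace.
\]
If $\vu = 0$, then $\mX \A_\sigma \vh = 0$ for all $\sigma$, so $\mGa \vh = 0$
and $\vh = 0$. The matrix in \eqref{eq:system} is therefore invertible, and
$\Phi$ is holomorphic. For general $\vu$ we have $\mY \vh = \Phi(\mF) \vu$, so
the same inequality gives $\norm{\Phi(\mF)} \leq q^{-1/2}$.

For complex $z$ with $|z| < 1$ define $\Psi_0(z) = 0$ and
$\Psi_{t+1}(z) = z \sqrt{q} \, \Phi(\Psi_t(z))$. By induction these functions
are holomorphic, $\norm{\Psi_t(z)} \leq |z|$, and $\Psi_t(q^{-1/2}) = \mF_t$.
Since $\Phi$ is Lipschitz near $0$, a second induction shows that
$\Psi_{t+1}(z) - \Psi_t(z) = O(|z|^{t+1})$ as $z \to 0$. This difference has
norm at most $2$ on the disc. The maximum principle, applied to the holomorphic
function $z^{-(t+1)} (\Psi_{t+1}(z) - \Psi_t(z))$, gives
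$\norm{\Psi_{t+1}(z) - \Psi_t(z)} \leq 2 |z|^{t+1}$. Now take $z = q^{-1/2}$.
\end{proof}

From here on all matrices and vectors are real. The next lemma is the reason for
the choice of $\Phi$.

\begin{lemma}\label{lem:step}
If $\norm{\mF} < 1$, then $\mN(\Phi(\mF)) \preceq \mC + \cL(\mN(\mF))$.
\end{lemma}
\begin{proof}
We first note that for every $\vv \in \R^n$,
\begin{equation}\label{eq:variational}
\vv^\top \mN(\mF) \vv = \max_{\vu \in \R^\hn}
\bigl( \norm{\mY \vv + \mF \vu}^2 - \norm{\mX \vv + \vu}^2 \bigr) \enspace.
\end{equation}
Indeed, with $\vr = (\mY - \mF \mX) \vv$ and $\vu' = \mX \vv + \vu$, the
expression being maximized is
\[
\norm{\vr}^2 + 2 \vr^\top \mF \vu' - (\vu')^\top (\mI - \mF^\top \mF) \vu'
\enspace.
\]
Its maximum is
$\vr^\top \bigl(\mI + \mF (\mI - \mF^\top \mF)^{-1} \mF^\top\bigr) \vr
= \vr^\top (\mI - \mF \mF^\top)^{-1} \vr$.

Now fix $\vv$ and $\vu$. Let $\vh$ solve \eqref{eq:system}, and put
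$\vw_\sigma = \mX \A_\sigma \vh$. Then $\mY \vh = \Phi(\mF) \vu$, and the
definition of $\mGa$ together with \eqref{eq:system} gives
\[
\mGa (\vv + \vh) = \mX^\top (\mX \vv + \vu)
+ \sum_\sigma \A_\sigma^\top \mY^\top (\mY \A_\sigma \vv + \mF \vw_\sigma)
+ \mC^{1/2} (\mC^{1/2} \vv) \enspace.
\]
Apply Lemma~\ref{lem:energy} to $\vv + \vh$, use $q \geq 1$, and rearrange:
\begin{align*}
\norm{\mY \vv + \Phi(\mF) \vu}^2 - \norm{\mX \vv + \vu}^2
&\leq \vv^\top \mC \vv + \sum_\sigma \bigl(
\norm{\mY \A_\sigma \vv + \mF \vw_\sigma}^2
- \norm{\mX \A_\sigma \vv + \vw_\sigma}^2 \bigr) \\
&\leq \vv^\top \mC \vv
+ \sum_\sigma (\A_\sigma \vv)^\top \mN(\mF) (\A_\sigma \vv) \enspace.
\end{align*}
The last step is \eqref{eq:variational} for the vectors $\A_\sigma \vv$.
Maximizing over $\vu$, and using \eqref{eq:variational} with $\Phi(\mF)$ in
place of $\mF$, proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
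Lemma~\ref{lem:converge} shows that the iterates exist and have norm at most
$q^{-1/2}$. By Lemma~\ref{lem:step} we have
$\mN(\mF_{t+1}) \preceq \mC + \cL(\mN(\mF_t))$. So it is enough to prove
$\norm{\mN(\mF_t) - \mN(\mF_{t+1})} \leq \eta_t$.

Put $\kappa = q/(q-1)$ and $\delta = \norm{\mF_{t+1} - \mF_t}$. Write
$\mN(\mF_j) = \mM_j^\top \mK_j \mM_j$, where $\mM_j = \mY - \mF_j \mX$ and
$\mK_j = (\mI - \mF_j \mF_j^\top)^{-1}$. Since
$\norm{\mX}, \norm{\mY} \leq \sval_1$, we have
\[
\norm{\mM_j} \leq 2 \sval_1 \enspace, \qquad
\norm{\mK_j} \leq \kappa \enspace, \qquad
\norm{\mM_t - \mM_{t+1}} \leq \sval_1 \delta \enspace, \qquad
\norm{\mK_t - \mK_{t+1}} \leq 2 \kappa^2 \delta \enspace.
\]
The last estimate comes from
$\mK_t - \mK_{t+1} = \mK_t (\mF_t \mF_t^\top - \mF_{t+1} \mF_{t+1}^\top) \mK_{t+1}$.
Changing the three factors one at a time gives
\[
\norm{\mN(\mF_t) - \mN(\mF_{t+1})}
\leq 4 \kappa \sval_1^2 \delta + 8 \kappa^2 \sval_1^2 \delta
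\leq 12 \kappa^2 \sval_1^2 \delta \leq \eta_t \enspace,
\]
because $\delta \leq 2 q^{-(t+1)/2}$ by Lemma~\ref{lem:converge}.
\end{proof}

\end{document}
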